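\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.1cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\W}{\bs{W}_{\!*}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{On the stationary magnetohydrodynamic equations in planar and axisymmetric domains under arbitrary inflow and outflow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the steady flow of a viscous, incompressible, electrically conducting fluid in a bounded domain whose boundary may have several components. The velocity is prescribed on the boundary, subject only to the vanishing of its total flux. The flow is either planar, or axisymmetric with meridional velocity and magnetic field, and the wall is either conducting or insulating. We prove that a weak solution exists whatever the size of the data and of the individual fluxes. This solves Leray's flux problem for the magnetohydrodynamic equations in these two classes. The a priori bound needed for the Leray-Schauder Principle is obtained by contradiction. The magnetic boundary condition removes the magnetic part of the inviscid limit, and Bernoulli's law, applied on each streamline, removes the velocity.
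\end{abstract}

\section{Introduction and formulation of the problem}

Liquid metals are pumped through vessels exposed to magnetic fields in casting processes and in the cooling circuits of nuclear reactors \cite{davidson,GLL}. A steady flow of this kind in a region $\Omega$ is described by a velocity $\bs u$, a pressure $p$ and a magnetic field $\bs B$, measured in units of velocity, which solve the equations of magnetohydrodynamics (MHD):
\begin{equation}\label{mhd0}
-\nu\Delta\bs u+(\bs u\cdot\nabla)\bs u+\nabla p=(\nabla\times\bs B)\times\bs B+\bs f,\qquad
\eta\,\nabla\times\bs B-\bs u\times\bs B=\bs E,\qquad \nabla\cdot\bs u=\nabla\cdot\bs B=0 .
\end{equation}
Here $\nu>0$ is the viscosity, $\eta>0$ the magnetic diffusivity, $\bs f$ an external force and $\bs E$ the electric field. The second equation is Ohm's law, and its curl is the usual induction equation. Since the liquid enters and leaves the vessel, its boundary velocity $\bs g_*$ has a nonzero normal component. If $\Gamma_0,\dots,\Gamma_L$ are the components of $\partial\Omega$ and $\bs n$ is the outer normal, incompressibility only requires
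\begin{equation}\label{flux}
F_0+\dots+F_L=0,\qquad F_i\doteq\int_{\Gamma_i}\bs g_*\cdot\bs n .
\end{equation}
We ask whether \eqref{flux} is also sufficient for the existence of a steady flow. Two families of configurations are considered.

\begin{definition}
A set $\Omega\subset\R^2$ is \textbf{admissible} if it is a bounded domain of class $\mathcal C^2$. In this case we put $\Pi\doteq\R^2$, $\sigma\doteq1$ and $\bs e\doteq\bs e_3$, and every planar vector field is called \textbf{meridional}.
\end{definition}

\begin{definition}
A set $\Omega\subset\R^3$ is \textbf{admissible} if it is a bounded domain of class $\mathcal C^2$ which is invariant under rotations about the $x_3$-axis. It may or may not meet this axis. In cylindrical coordinates $(r,\theta,z)$ we put $\Pi\doteq\{(r,z)\mid r>0\}$, $\sigma\doteq r$ and $\bs e\doteq\bs e_\theta$. Scalar functions are assumed axisymmetric and are identified with functions on $\Pi$. A vector field is \textbf{meridional} if it is axisymmetric and has no azimuthal component, that is, if it is invariant under all isometries fixing the axis pointwise.
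\end{definition}

Let $\Omega\subset\R^N$, $N\in\{2,3\}$, be admissible. For meridional fields, $\nabla\times\bs u$ and $\bs u\times\bs B$ are multiples of $\bs e$. We denote the scalar coefficients by $\curl\bs u$ and $\bs u\times\bs B$, and we put $\bs u^\perp\doteq\bs e\times\bs u$. Magnetic fields will have an azimuthal vector potential $\bs A=(A/\sigma)\bs e\in W^{2,2}(\Omega)$, so that
\begin{equation}\label{potential}
\bs B=-\nabla\times\bs A=\sigma^{-1}(\nabla A)^\perp,\qquad \bs u\times\bs B=\sigma^{-1}\,\bs u\cdot\nabla A .
\end{equation}
We call $A$ the \emph{flux function} of $\bs B$. The form \eqref{potential} expresses the absence of magnetic monopoles: $\bs B$ has zero flux through each $\Gamma_i$.

The data are a meridional $\bs g_*\in W^{1/2,2}(\partial\Omega)$ satisfying \eqref{flux}, a meridional $\bs f\in W^{-1,2}(\Omega)$, an applied electromotive field $E_*\in L^2(\Omega)$, and a \emph{reference field} $\bs B_*$ of the form \eqref{potential}, with flux function $A_*$. The boundary-value problem is
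\begin{equation}\label{mhd}
\left\{\begin{aligned}
&-\nu\Delta\bs u+(\bs u\cdot\nabla)\bs u+\nabla p=(\curl\bs B)\bs B^\perp+\bs f,\quad \nabla\cdot\bs u=0&&\text{in }\Omega,\\
&\eta\curl\bs B-\bs u\times\bs B=E_*+E_0,\quad \nabla\cdot\bs B=0&&\text{in }\Omega,\\
&\bs u=\bs g_*&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
together with one of three standard conditions on the induced field $\bs b\doteq\bs B-\bs B_*$.
\begin{itemize}
\item[(C)] \emph{Conducting wall.} The flux function of $\bs b$ vanishes on $\partial\Omega$. This prescribes $\bs B\cdot\bs n$ and the magnetic fluxes between the boundary components.
\item[(I)] \emph{Insulating surroundings.} The field $\bs b$ extends to a solenoidal field in $W^{1,2}(\R^N)$ which is irrotational outside $\Omega$.
\item[(P)] \emph{Prescribed tangential field} (only for $N=2$). The tangential component of $\bs b$ vanishes on $\partial\Omega$.
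\end{itemize}
When $N=2$, conditions (I) and (P) fix the total current through $\Omega$, and $E_0$ is then an unknown constant. We call these two cases \emph{floating}. In all other cases $E_0=0$.

Stationary MHD flows with homogeneous velocity data were studied by Solonnikov \cite{solonnikov}; see also \cite{GLL,meir,schotzau} for various magnetic boundary conditions. Gunzburger, Meir \& Peterson \cite{GMP} admitted nonzero boundary velocities and proved existence when $\bs g_*$ is small. Alekseev \cite{alekseev1,alekseev2} removed the smallness assumption when $\bs g_*$ is tangential, that is, when no fluid crosses the boundary. These works treat general three-dimensional flows. To our knowledge, existence under the sole condition \eqref{flux} has remained open, even in the plane.

The obstacle appears in the energy balance. Write $\bs u=\W+\bs v$, where $\W$ is a solenoidal extension of $\bs g_*$, and put $j=\curl\bs b$. Then
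\begin{equation}\label{balance}
\nu\int_\Omega|\nabla\bs v|^2+\eta\int_\Omega j^2=-\int_\Omega(\bs v\cdot\nabla)\W\cdot\bs v+\int_\Omega j\,(\W\times\bs b)+\text{terms of lower order}.
\end{equation}
Both displayed terms on the right are quadratic and have no sign. The classical remedy concentrates $\W$ near the boundary and applies Hardy's inequality. It does not apply directly to the second term, because $\bs b$ does not vanish on $\partial\Omega$. If some $F_i\neq0$, it fails in general already for the first term \cite{takeshita}.

For $\bs B=\bs0$ this is the flux problem posed by Leray \cite{leray}. Korobkov, Pileckas \& Russo \cite{KPR} solved it for planar and axisymmetric flows. Their theorem has since been extended to planar flows with slip and sufficient friction \cite{GY}, and to Lipschitz domains with rough data \cite{zhang}. The proof in \cite{KPR} rests on the elliptic equation for the total head pressure. In MHD this equation contains the divergence of the Lorentz force, which has no sign and scales like the inertial term.

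Our main result, Theorem \ref{main}, states that \eqref{mhd} is solvable for all data, under each of the conditions above. The plan of its proof is taken from Falocchi, Silvestre \& Sperone \cite{FSS}, who adapt the contradiction argument of \cite{leray} to Navier-Stokes flow in a pipe with an open outlet. They normalize a divergent sequence of solutions and obtain an Euler flow. They then combine Bernoulli's law with a sign inherited from the boundary condition, and conclude that this flow cannot draw energy from $\W$.

Here the sign comes from the magnetic boundary condition, and it forces the magnetic part of the limit to vanish (Lemma \ref{antidynamo}). This step is a variant of the antidynamo theorems of Cowling \cite{cowling} and Zeldovich \cite{zeldovich}. For the remaining Euler flow, Bernoulli's law on the boundary only reduces the right side of \eqref{balance} to a combination of the fluxes $F_i$, which need not vanish. We therefore use the law on every streamline. We test the equations with $\rho\bs v$, where $\rho>0$ is constant along the streamlines of $\bs v$. The cubic inertial term disappears and the Lorentz force turns into Joule dissipation. Bernoulli's law then allows us to choose $\rho$ so that the energy drawn from $\W$ cancels. Integration along closed streamlines goes back to Batchelor \cite{batchelor}. Components of level sets are used systematically in \cite{FW,KPR}, and multipliers solving an adjoint drift equation appear in \cite{FR}.

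Section \ref{prel} contains the construction of the reference flow and the rigidity results for the limit. Existence is proved in Section \ref{exist}, and Section \ref{unique} records uniqueness for small data.

\medskip
\noindent\textbf{Notation:} $\|\cdot\|_q$ is the norm of $L^q(\Omega)$, and $L^2_0(\Omega)$ consists of the functions with zero mean. Integrals over $\Omega$ refer to $N$-dimensional Lebesgue measure, and $\mathcal H^1$ denotes length in $\Pi$. The letter $C$ denotes positive constants that may vary from one occurrence to the next.

\section{Preliminary results}\label{prel}

Put $\mathcal Y\doteq L^2_0(\Omega)$ in the floating cases and $\mathcal Y\doteq L^2(\Omega)$ otherwise, and let $P$ be the orthogonal projection of $L^2(\Omega)$ onto $\mathcal Y$. Given a current $j\in\mathcal Y$, define $\bs a=(a/\sigma)\bs e$ by $\Delta\bs a=j\bs e$, as follows. In case (C), $\bs a=\bs0$ on $\partial\Omega$. In case (P), $a$ has zero mean and zero normal derivative. In case (I), $\bs a$ is the Newtonian potential of $j\bs e$, extended by zero. The induced field is $\mathcal Kj\doteq-\nabla\times\bs a$, and it satisfies the chosen boundary condition. We set $D\doteq\R^N$ in case (I) and $D\doteq\Omega$ otherwise.

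\begin{lemma}\label{reference}
Let $\Omega$ be admissible.
\begin{itemize}
\item[(i)] There is a solenoidal meridional field $\W$ with trace $\bs g_*$ and $\|\W\|_{W^{1,2}(\Omega)}\le C\|\bs g_*\|_{W^{1/2,2}(\partial\Omega)}$.
\item[(ii)] For $j\in\mathcal Y$ we have $\curl\mathcal Kj=j$ and $\|a\|_{W^{2,2}(\Omega)}+\|\mathcal Kj\|_{W^{1,2}(\Omega)}\le C\|j\|_2$.
\item[(iii)] Let $G\in\mathcal C^2(\R)$. In case {\rm(C)} assume $G(s)=s^2/2$. In case {\rm(I)} with $N=3$ assume that $G$ vanishes near $0$. Then
\begin{equation}\label{green}
\int_\Omega\sigma\,G'(a)\,j=-\int_D G''(a)|\nabla a|^2 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
A solenoidal extension with the stated bound exists by \eqref{flux}; see \cite[Chapter III]{galdi}. For $N=3$ we average it over the isometries fixing the axis. This gives (i).

The bound $\|\bs a\|_{W^{2,2}(\Omega)}\le C\|j\|_2$ follows from elliptic regularity \cite[Chapter 2]{grisvard}, or from the Calder\'on-Zygmund inequality in case (I). For $N=3$, uniqueness shows that $\bs a$ is azimuthal and axisymmetric, hence solenoidal, and $a=\bs a\cdot(-x_2,x_1,0)$. This gives (ii).

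In case (I) the source $j\bs e$ has zero integral. Hence $a=O(|x|^{-1})$ at infinity, and $\nabla a=O(|x|^{-2})$ when $N=2$. For $N=2$, \eqref{green} is therefore Green's formula. For $N=3$ we have $\sigma j=\Delta a-2r^{-1}\partial_ra$. The function $G(a)$, extended by zero in case (C), has compact support and vanishes on the axis. So the additional term is a multiple of $\iint_\Pi\partial_rG(a)\,dr\,dz=0$.
\end{proof}

We call $\W$ the \emph{reference flow}. The next lemma will be applied to the magnetic part of the inviscid limit.

\begin{lemma}\label{antidynamo}
Let $\lambda\in[0,1]$, $j\in\mathcal Y$ and $E_0\in\R$, with $E_0=0$ unless the case is floating. Suppose that the flux function $a$ of $\mathcal Kj$ satisfies
\begin{equation}\label{casimir}
\eta\int_\Omega\sigma\,G'(a)\,j=\lambda\int_\Omega\W\cdot\nabla G(a)+E_0\int_\Omega G'(a)\qquad\forall\,G\in\mathcal C^2(\R).
\end{equation}
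Then $j=0$.
\end{lemma}

\begin{proof}
In case (C) take $G(s)=s^2/2$. The right side of \eqref{casimir} vanishes, because $\W$ is solenoidal and $a=0$ on $\partial\Omega$. By \eqref{green}, $a=0$.

In the other cases suppose that $j\ne0$, so that $a$ is not constant in $\Omega$. Condition \eqref{casimir} is invariant under $(j,E_0)\mapsto(-j,-E_0)$. Put $M\doteq\sup_Da$.
\begin{itemize}
\item If $N=2$, we may assume $E_0\ge0$. The value $M$ is attained in $\overline\Omega$; in case (I) this is the maximum principle for bounded harmonic functions. Fix $m\in(\min_{\overline\Omega}a,M)$ and put $Q\doteq\Omega$.
\item If $N=3$, we may assume $M>0$. Put $m\doteq M/2$. Since $a$ vanishes on the axis and at infinity, $\{a\ge m\}$ lies in an open rectangle $Q$ with compact closure in $\Pi$.
\end{itemize}
In both cases $a=M$ at some $x_0\in\overline Q$, and $a<m$ on a nonempty open subset of $Q$. For $s\le M$ and $\delta\in(0,1)$ define
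\[
\phi(s)\doteq1-\Big(\frac{\max\{s-m,0\}}{M-m}\Big)^3,\qquad G_\delta(s)\doteq\log\frac{1+\delta}{\phi(s)+\delta},
\]
and extend $G_\delta$ to a $\mathcal C^2$ function on $\R$. Since $\phi$ is concave and nonincreasing, $G_\delta'\ge0$ and $G_\delta''\ge(G_\delta')^2$ on $(-\infty,M]$. Thus \eqref{green} and \eqref{casimir} yield
\[
\eta\int_D|\nabla G_\delta(a)|^2\le-\lambda\int_\Omega\W\cdot\nabla G_\delta(a)-E_0\int_\Omega G_\delta'(a)\le\|\W\|_2\,\|\nabla G_\delta(a)\|_{L^2(D)} .
\]
Moreover, $G_\delta(a)=0$ where $a<m$. Hence $G_\delta(a)$ is bounded in $W^{1,2}(Q)$, uniformly in $\delta$. On a bounded planar Lipschitz domain, $e^{4|w|}$ is bounded in $L^1$ when $w$ is bounded in $W^{1,2}$ \cite{trudinger}. Letting $\delta\to0$, we find that $\phi(a)^{-4}$ is integrable on $Q$. But $a\in W^{2,2}(Q)$ gives $\phi(a(x))\le C|x-x_0|^{1/2}$, which is a contradiction.
\end{proof}

We now turn to the velocity. Let
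\[
\mathcal V(\Omega)\doteq\{\bs v\in W^{1,2}_0(\Omega)\mid \bs v\text{ is meridional},\ \nabla\cdot\bs v=0\}.
\]
Each $\bs v\in\mathcal V(\Omega)$, extended by zero, has a unique compactly supported stream function $\psi\in W^{2,2}_{\rm loc}(\Pi)\cap\mathcal C(\overline\Pi)$. We write
\[
\bs v=\sigma^{-1}(\nabla\psi)^\perp,\qquad\omega\doteq\curl\bs v,\qquad\xi\doteq\omega/\sigma .
\]
Outside $\Omega$, the function $\psi$ takes only finitely many values. When $N=3$, $2\pi|\psi(r,z)|$ is the modulus of the flux through a horizontal disc of radius $r$, so the trace inequality gives $|\psi|\le Cr\|\nabla\bs v\|_2$. Consequently, in both dimensions, if $\bs v_k\rightharpoonup\bs v$ in $\mathcal V(\Omega)$, then $\psi_k\to\psi$ uniformly and $\nabla\psi_k\to\nabla\psi$ in $L^4(\Omega)$.

Fix $\bs v\in\mathcal V(\Omega)$ and consider the finite measure $d\m\doteq|\nabla\psi|^2\,dx$ on $\Omega$, which we also regard as a measure on $\Pi$. We use the coarea formula for $\psi$ in $\Pi$ \cite{MSZ}. It shows that a measurable set is $\m$-null exactly when it meets almost every level set of $\psi$ in a set of zero length.

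For $n\in\mathbb N$, let $\mathcal U_n$ be the family of all connected components of the open sets
\[
\{x\in\Pi\mid i2^{-n}<\psi(x)<(i+1)2^{-n}\},\qquad i\in\mathbb Z .
\]
These components are bounded, and they cover $\Pi$ up to an $\m$-null set. Let $\mathcal G_n$ be the $\sigma$-algebra generated by $\mathcal U_n$ and the $\m$-null sets. The sequence $(\mathcal G_n)$ increases, and we denote by $\mathcal G$ the $\sigma$-algebra that it generates. The $\mathcal G$-measurable functions play the role of functions that are constant along streamlines. In particular, $\psi$ is $\mathcal G$-measurable.

An \emph{elementary coefficient} is a finite sum
\[
\mu(x,s)=\sum_l\mathbf 1_{U_l}(x)\,\gamma_l(s),
\]
where all $U_l$ belong to the same $\mathcal U_n$, and $\gamma_l$ is smooth and compactly supported in the open dyadic interval that defines $U_l$.

\begin{lemma}\label{weights}
\begin{itemize}
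\item[(i)] Let $\mu$ be an elementary coefficient. There is a unique $h\in W^{1,4}(\Omega)$ with zero mean and $\nabla h=\mu(\cdot,\psi)\nabla\psi$. It is $\mathcal G$-measurable, and we call it an \textbf{elementary potential}. If $\bs v_k\rightharpoonup\bs v$ in $\mathcal V(\Omega)$, then for large $k$ there are functions $h_k$ with $\nabla h_k=\mu(\cdot,\psi_k)\nabla\psi_k$ and $h_k\to h$ in $W^{1,4}(\Omega)$.
\item[(ii)] If $\mu$ is a bounded $\mathcal G$-measurable function, there is a $\mathcal G$-measurable $h$ with zero mean and $\nabla h=\mu\nabla\psi$. It is a limit of elementary potentials in $W^{1,4}(\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On $\partial U_l$, the function $\psi$ equals an endpoint of the corresponding interval. By uniform convergence, $\gamma_l(\psi_k)$ vanishes near $\partial U_l$ for large $k$. Thus $\mathbf 1_{U_l}\gamma_l(\psi_k)\nabla\psi_k$ has compact support in $\Pi$, and locally it is either zero or the gradient of a function of $\psi_k$. Since $\Pi$ is simply connected, it is a gradient in $\Pi$. The same holds with $\psi$ in place of $\psi_k$. This defines $h_k$ and $h$, which we normalize to have zero mean in $\Omega$. Their gradients converge in $L^4(\Omega)$, so $h_k\to h$ by Poincar\'e's inequality. On each member of $\mathcal U_n$, $h$ is a smooth function of $\psi$. Hence $h$ is $\mathcal G$-measurable.

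(ii) Let $|\mu|\le M$. By martingale convergence, the conditional expectations of $\mu$ with respect to $\mathcal G_n$ converge to $\mu$ in $L^2(\m)$. Each has the form $\sum_{U\in\mathcal U_n}c_U\mathbf 1_U$ with $|c_U|\le M$. Keep finitely many terms, and multiply each by a cutoff $\gamma(\psi)$, where $0\le\gamma\le1$ approximates the indicator of the corresponding interval. We obtain elementary coefficients $\mu_i$, bounded by $M$, such that $\mu_i(\cdot,\psi)\nabla\psi\to\mu\nabla\psi$ in $L^2(\Omega)$. These fields are dominated by $M|\nabla\psi|$, so they also converge in $L^4(\Omega)$. Their potentials converge in $W^{1,4}(\Omega)$, hence uniformly.
\end{proof}

We say that $\bs v\in\mathcal V(\Omega)$ is an \emph{Euler flow} if $\int_\Omega(\bs v\cdot\nabla)\bs v\cdot\bs\varphi=0$ for all $\bs\varphi\in\mathcal V(\Omega)$. Recall that, for meridional fields,
\begin{equation}\label{lamb}
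(\bs u\cdot\nabla)\bs u=\tfrac12\nabla|\bs u|^2+(\curl\bs u)\,\bs u^\perp .
\end{equation}
The total head $\Phi$ of an Euler flow thus satisfies $\nabla\Phi=\xi\nabla\psi$. Bernoulli's law says that $\Phi$ is constant along streamlines, and we need the same property for its derivative $\xi$.

We use the Morse-Sard theorem of Bourgain, Korobkov \& Kristensen \cite{BKK}; see also \cite[Section 2]{KPR}. For a $W^{2,1}$ function on a bounded planar Lipschitz domain, almost every level set is a finite disjoint union of $\mathcal C^1$ curves, which are closed or end on the boundary. Along these curves the gradient exists, is continuous and does not vanish.

\begin{lemma}\label{bernoulli}
If $\bs v$ is an Euler flow, then $\xi$ is $\mathcal G$-measurable.
\end{lemma}

\begin{proof}
Fix a Borel representative of $\xi$. Test with $\bs\varphi=\sigma^{-1}(\nabla(\gamma(\psi)\zeta))^\perp$, where $\gamma$ is smooth and $\zeta\in\mathcal C^\infty_0(\Pi\cap\Omega)$. By \eqref{lamb} and the coarea formula,
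\[
\int_\R\gamma(c)\Big(\int_{\psi^{-1}(c)}\xi\,\partial_{\bs\tau}\zeta\;d\mathcal H^1\Big)dc=0,\qquad\bs\tau\doteq\frac{(\nabla\psi)^\perp}{|\nabla\psi|}.
\]
Let $\zeta$ run through a countable dense family. We find that almost every $c$ is \emph{good}, in the following sense: $c$ is not dyadic, $\psi^{-1}(c)$ is a finite disjoint union of closed $\mathcal C^1$ curves in $\Pi\cap\Omega$ as in the Morse-Sard theorem, $\xi$ is integrable on them, and the inner integral vanishes for all $\zeta\in\mathcal C^1_0(\Pi\cap\Omega)$. Hence, on each curve $S$ of a good level, $\xi$ equals a constant $\xi_S$ almost everywhere.

For $x$ on a good level, let $S(x)$ be the curve through $x$, and let $U_n(x)\in\mathcal U_n$ contain $x$. The sets $\overline{U_n(x)}$ are nested, compact and connected, and they contain $S(x)$. Their intersection is a connected subset of a level set, so it equals $S(x)$. Therefore $S(x)$ meets a compact set $K$ if and only if every $\overline{U_n(x)}$ does. It follows that $\Sigma(K)\doteq\{x\mid S(x)\cap K\ne\emptyset\}$ belongs to $\mathcal G$.

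Let $t\in\R$. For an open disc $Q\subset\Pi$ with rational center and radius, let $Q'$ be the closed concentric disc of half the radius. Let $I_Q$ be the set of good $c$ such that $\xi>t$ almost everywhere on $\psi^{-1}(c)\cap Q$. By the coarea formula, $I_Q$ is Lebesgue measurable, and so $\psi^{-1}(I_Q)\in\mathcal G$. We have
\[
\{x\mid\xi_{S(x)}>t\}=\bigcup_Q\big(\psi^{-1}(I_Q)\cap\Sigma(Q')\big).
\]
Indeed, if $\xi_{S(x)}>t$, choose $Q$ with $x\in Q'$ that meets no other curve of the same level. Conversely, if $S(x)$ meets $Q'$, then $S(x)\cap Q$ has positive length. The set on the left thus belongs to $\mathcal G$. By the coarea formula, it differs from $\{\xi>t\}$ by an $\m$-null set.
\end{proof}

The last lemma of this section is the rigidity property that will produce the contradiction.

\begin{lemma}\label{rigidity}
Let $\bs v$ be an Euler flow and $\kappa\ge0$. Suppose that every elementary potential $h$ satisfies
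\begin{equation}\label{ineq}
\int_\Omega e^h\Big(\omega^2+\xi\,\nabla\psi\cdot(\nabla h+\kappa\W)\Big)\le0 .
\end{equation}
Then $\bs v=\bs0$.
\end{lemma}

\begin{proof}
We have $|\xi\nabla\psi|=|\omega||\bs v|\in L^{4/3}(\Omega)$ and $W^{1,4}(\Omega)\subset\mathcal C(\overline\Omega)$. So \eqref{ineq} extends to the potentials of Lemma \ref{weights}(ii). On $\{\nabla\psi\ne\bs0\}$ put
\[
\beta\doteq-\kappa\,\frac{\W\cdot\nabla\psi}{|\nabla\psi|^2},\qquad\text{so that}\qquad\beta^2\,d\m\le\kappa^2|\W|^2\,dx .
\]
Let $\mu\in L^2(\m)$ be the conditional expectation of $\beta$ with respect to $\mathcal G$. For $M>0$, let $h_M$ be the potential of $\mu_M\doteq\mu\,\mathbf 1_{\{|\mu|\le M\}}$.

We claim that $\|h_M\|_\infty$ is bounded independently of $M$. For $t\ge0$, the set $\Omega_t\doteq\{|h_M|>t\}$ belongs to $\mathcal G$. The conditional Jensen inequality and H\"older's inequality give
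\[
\int_{\Omega_t}|\nabla h_M|^2=\int_{\Omega_t}\mu_M^2\,d\m\le\int_{\Omega_t}\beta^2\,d\m\le\kappa^2\|\W\|_6^2\,|\Omega_t|^{2/3}.
\]
Taking $t=0$, we see that $h_M$ is bounded in $W^{1,2}(\Omega)$. Hence $|\Omega_{t_0}|\le|\Omega|/2$ for some $t_0$ independent of $M$. For $s>t\ge t_0$, the Sobolev-Poincar\'e inequality applied to $\max\{|h_M|-t,0\}$ yields
\[
(s-t)\,|\Omega_s|^{1/6}\le C\,|\Omega_t|^{1/3},\qquad\text{that is,}\qquad|\Omega_s|\le C(s-t)^{-6}|\Omega_t|^2 .
\]
By Stampacchia's iteration lemma \cite[Chapter II, Appendix B]{KS}, $|\Omega_s|=0$ for some $s$ independent of $M$. This proves the claim.

Inequality \eqref{ineq} for $h_M$ reads
\[
\int_\Omega e^{h_M}\omega^2\le\int_\Omega e^{h_M}\xi\,(\beta-\mu_M)\,d\m .
\]
By Lemma \ref{bernoulli}, $Z\doteq e^{h_M}\xi\,\mathbf 1_{\{|\mu|\le M\}}$ is $\mathcal G$-measurable. Moreover $Z\beta\in L^1(\m)$, because $|\xi\beta|\,d\m\le\kappa|\omega||\bs v||\W|\,dx$. Hence $\int Z(\beta-\mu)\,d\m=0$, and only the set $\{|\mu|>M\}$ contributes to the right side. Using the claim, we obtain
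\[
\int_\Omega\omega^2\le C\int_{\{|\mu|>M\}}|\omega||\bs v||\W| .
\]
Since $\mu$ is finite almost everywhere on $\{\bs v\ne\bs0\}$, the right side tends to zero as $M\to\infty$. Thus $\|\nabla\bs v\|_2=\|\omega\|_2=0$.
\end{proof}

\section{Solvability of the boundary-value problem for arbitrary data}\label{exist}

We equip the Hilbert space $\mathcal V(\Omega)\times\mathcal Y$ with the norm
\[
J(\bs v,j)\doteq\big(\nu\|\nabla\bs v\|_2^2+\eta\|j\|_2^2\big)^{1/2}.
\]
Put $j_*\doteq\curl\bs B_*$ and $\mathcal F\doteq\bs f+\nu\Delta\W-(\W\cdot\nabla)\W\in W^{-1,2}(\Omega)$.

\begin{definition}\label{weak}
A pair $(\bs u,\bs B)=(\W+\bs v,\ \bs B_*+\mathcal Kj)$, with $(\bs v,j)\in\mathcal V(\Omega)\times\mathcal Y$, is a \textbf{weak solution} of \eqref{mhd} if
\begin{equation}\label{weakmom}
\nu\int_\Omega\nabla\bs u:\nabla\bs\varphi+\int_\Omega\big[(\bs u\cdot\nabla)\bs u-(\curl\bs B)\bs B^\perp\big]\cdot\bs\varphi=\langle\bs f,\bs\varphi\rangle\qquad\forall\,\bs\varphi\in\mathcal V(\Omega),
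\end{equation}
and Ohm's law in \eqref{mhd} holds almost everywhere, with a constant $E_0$ that is zero unless the case is floating.
\end{definition}

\begin{remark}
When $N=3$, averaging over the isometries that fix the axis extends \eqref{weakmom} to all solenoidal $\bs\varphi\in W^{1,2}_0(\Omega;\R^3)$. In both dimensions there is therefore a pressure $p\in L^2(\Omega)$ for which the momentum equation holds in the sense of distributions \cite[Chapter III]{galdi}.
\end{remark}

For $\lambda\in[0,1]$ we consider the following system for $(\bs v,j)$, where $\bs B=\bs B_*+\mathcal Kj$ and $\bs\varphi\in\mathcal V(\Omega)$ is arbitrary:
\begin{gather}
\nu\int_\Omega\nabla\bs v:\nabla\bs\varphi+\lambda\int_\Omega\big[(\bs v\cdot\nabla)\bs v+(\bs v\cdot\nabla)\W+(\W\cdot\nabla)\bs v-(j+j_*)\bs B^\perp\big]\cdot\bs\varphi=\lambda\langle\mathcal F,\bs\varphi\rangle,\label{mom}\\
\eta j=\lambda\,\bs v\times\bs B+R,\qquad R\doteq\lambda P\big(\W\times\bs B+E_*-\eta j_*\big).\label{ohm}
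\end{gather}
In the floating cases, $\bs v\times\bs B$ has zero mean by \eqref{potential}. So $\bs v\times\bs B\in\mathcal Y$ in all cases, and weak solutions correspond exactly to solutions of \eqref{mom}-\eqref{ohm} with $\lambda=1$. These equations imply a family of weighted energy identities.

\begin{lemma}\label{energy}
Let $(\bs v,j)$ solve \eqref{mom}-\eqref{ohm}, and let $\rho\in W^{1,4}(\Omega)$ satisfy $\bs v\cdot\nabla\rho=0$. Then
\begin{equation}\label{identity}
\int_\Omega\rho\,(\nu\omega^2+\eta j^2)+\int_\Omega\xi\,\nabla\psi\cdot(\nu\nabla\rho+\lambda\rho\W)=\lambda\langle\mathcal F,\rho\bs v\rangle+\int_\Omega\rho\,\big[(j+j_*)R-\eta jj_*\big].
\end{equation}
\end{lemma}

\begin{proof}
The field $\bs\varphi=\rho\bs v$ belongs to $\mathcal V(\Omega)$, and we insert it into \eqref{mom}. Since $\curl(\rho\bs v)=\rho\omega+\sigma^{-1}\nabla\rho\cdot\nabla\psi$,
\[
\int_\Omega\nabla\bs v:\nabla\bs\varphi=\int_\Omega\omega\curl\bs\varphi=\int_\Omega\big(\rho\omega^2+\xi\,\nabla\psi\cdot\nabla\rho\big).
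\]
Gradients and multiples of $\bs v^\perp$ are orthogonal to $\bs\varphi$. By \eqref{lamb}, the term $(\bs v\cdot\nabla)\bs v$ therefore contributes nothing. Polarizing \eqref{lamb} gives
\[
(\bs v\cdot\nabla)\W+(\W\cdot\nabla)\bs v=\nabla(\bs v\cdot\W)+(\curl\W)\bs v^\perp+\omega\W^\perp ,
\]
and $\omega\W^\perp\cdot\bs\varphi=\rho\,\xi\,\W\cdot\nabla\psi$. Finally, $\bs B^\perp\cdot\bs v=-\bs v\times\bs B$, so \eqref{ohm} gives
\[
-\lambda(j+j_*)\bs B^\perp\cdot\bs\varphi=\rho\,(j+j_*)(\eta j-R).
\]
Adding these contributions proves \eqref{identity}.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $\Omega\subset\R^N$, $N\in\{2,3\}$, be admissible and let $\nu,\eta>0$. Impose {\rm(C)} or {\rm(I)}, or {\rm(P)} if $N=2$. For every meridional $\bs g_*\in W^{1/2,2}(\partial\Omega)$ satisfying \eqref{flux}, every meridional $\bs f\in W^{-1,2}(\Omega)$, every $E_*\in L^2(\Omega)$ and every reference field $\bs B_*$, problem \eqref{mhd} has at least one weak solution. Moreover, the set of all its weak solutions is bounded in $W^{1,2}(\Omega)\times W^{1,2}(\Omega)$.
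\end{theorem}

\begin{proof}
By the Riesz Representation Theorem, \eqref{mom}-\eqref{ohm} has the form $(\bs v,j)=\lambda\mathcal T(\bs v,j)$ for an operator $\mathcal T$ on $\mathcal V(\Omega)\times\mathcal Y$. Along a weakly convergent sequence, $\bs v$ and $\bs B$ converge strongly in $L^4(\Omega)$. So the bracket in \eqref{mom} converges weakly in $L^{4/3}(\Omega)$, hence strongly in the dual of $\mathcal V(\Omega)$, and $(\bs v+\W)\times\bs B$ converges strongly in $L^2(\Omega)$. Thus $\mathcal T$ is continuous and compact. By the Leray-Schauder Principle, both assertions follow if $J(\bs v,j)$ is bounded over all solutions of \eqref{mom}-\eqref{ohm} with $\lambda\in[0,1]$.

Suppose, to the contrary, that there are solutions $(\bs v_k,j_k)$ with parameters $\lambda_k\to\lambda_0$ and $J_k\doteq J(\bs v_k,j_k)\to\infty$. A hat will denote division by $J_k$. Along a subsequence,
\[
\widehat{\bs v}_k\rightharpoonup\widehat{\bs v}\ \text{ in }\mathcal V(\Omega),\qquad\widehat j_k\rightharpoonup\widehat j\ \text{ in }\mathcal Y .
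\]
Let $\widehat a$ be the flux function of $\widehat{\bs b}\doteq\mathcal K\widehat j$, and let $A_k$ be that of $\bs B_k=\bs B_*+\mathcal Kj_k$. By Lemma \ref{reference} and compactness,
\begin{equation}\label{conv}
\widehat{\bs v}_k\to\widehat{\bs v}\ \text{ and }\ \widehat{\bs B}_k\to\widehat{\bs b}\ \text{ in }L^4(\Omega),\qquad\widehat A_k\to\widehat a\ \text{ uniformly in }\Omega .
\end{equation}
It follows that
\begin{equation}\label{convR}
\widehat R_k\to\lambda_0P(\W\times\widehat{\bs b})=\lambda_0\,\W\times\widehat{\bs b}+\widehat E_0\quad\text{in }L^2(\Omega),
\end{equation}
where $\widehat E_0$ is a constant that vanishes unless the case is floating.

We first identify the magnetic part of the limit. Let $G\in\mathcal C^2(\R)$. Multiply \eqref{ohm} by $\sigma G'(\widehat A_k)/J_k$ and integrate over $\Omega$. By \eqref{potential}, the term containing $\bs v_k$ is $\lambda_k\int_\Omega\bs v_k\cdot\nabla G(\widehat A_k)=0$. Letting $k\to\infty$ and using \eqref{conv}-\eqref{convR}, we obtain \eqref{casimir} for $\lambda_0$, $\widehat j$ and $\widehat E_0$. Lemma \ref{antidynamo} gives
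\begin{equation}\label{nofield}
\widehat j=0,\qquad\widehat{\bs b}=\bs0,\qquad\widehat R_k\to0\ \text{ in }L^2(\Omega).
\end{equation}

Next, let $(\rho_k)$ be any sequence with $\bs v_k\cdot\nabla\rho_k=0$ and $\rho_k\to\rho$ in $W^{1,4}(\Omega)$. Divide \eqref{identity} by $J_k^2$. The right side tends to zero, by \eqref{nofield} and because $\rho_k\widehat{\bs v}_k$ is bounded in $\mathcal V(\Omega)$. In the second integral on the left, $\widehat\xi_k\nabla\widehat\psi_k=-\widehat\omega_k\widehat{\bs v}_k^\perp$ converges weakly in $L^{4/3}(\Omega)$, while the other factor converges strongly in $L^4(\Omega)$. Therefore
\begin{equation}\label{limit}
\lim_{k\to\infty}\int_\Omega\rho_k\big(\nu\widehat\omega_k^2+\eta\widehat j_k^{\,2}\big)=-\int_\Omega\widehat\xi\,\nabla\widehat\psi\cdot(\nu\nabla\rho+\lambda_0\rho\W).
\end{equation}
For $\rho_k\equiv1$ the left side equals $1$, so that
\begin{equation}\label{production}
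1=-\lambda_0\int_\Omega\widehat\xi\,\nabla\widehat\psi\cdot\W .
\end{equation}
In particular, $\lambda_0>0$ and $\widehat{\bs v}\ne\bs0$.

Now divide \eqref{mom} by $J_k^2$, with $\bs\varphi$ fixed, and let $k\to\infty$. The Lorentz force disappears by \eqref{conv} and \eqref{nofield}, and we are left with
\[
\lambda_0\int_\Omega(\widehat{\bs v}\cdot\nabla)\widehat{\bs v}\cdot\bs\varphi=0\qquad\forall\,\bs\varphi\in\mathcal V(\Omega).
\]
Hence $\widehat{\bs v}$ is an Euler flow.

Finally, let $h$ be an elementary potential of $\widehat{\bs v}$, and let $h_k$ be the functions that Lemma \ref{weights}(i) associates with the sequence $(\widehat{\bs v}_k)$. Since $\nabla h_k$ is parallel to $\nabla\psi_k$, the weights $\rho_k\doteq e^{h_k}$ satisfy $\bs v_k\cdot\nabla\rho_k=0$. They converge to $e^h$ in $W^{1,4}(\Omega)$, and hence uniformly. In \eqref{limit} we discard the nonnegative Joule term and use weak lower semicontinuity. This gives
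\[
\int_\Omega e^h\Big(\widehat\omega^2+\widehat\xi\,\nabla\widehat\psi\cdot\Big(\nabla h+\frac{\lambda_0}{\nu}\W\Big)\Big)\le0 .
\]
By Lemma \ref{rigidity}, $\widehat{\bs v}=\bs0$, which contradicts \eqref{production}. The solutions of \eqref{mom}-\eqref{ohm} are therefore bounded, and the proof is complete.
\end{proof}

We add three comments on the scope of the theorem.

\begin{remark}
Take $\bs B_*=\bs0$ and $E_*=0$ in case (C). Multiplying Ohm's law by $\sigma a$ and using \eqref{green} shows that every weak solution has $\bs B=\bs0$. Theorem \ref{main} thus contains the planar and the swirl-free axisymmetric existence theorems of \cite{KPR}. The proof given here does not use the elliptic equation for the head pressure.
\end{remark}

\begin{remark}
Let $\Omega$ be a planar annulus centered at the origin, and let $F\in\R$. The fields $\bs u=F\bs x/|\bs x|^2$ and $\bs B=(\nabla|\bs x|^{F/\eta})^\perp$ solve \eqref{mhd} with $\bs f=\bs0$ and $E_*=E_0=0$. Indeed, Ohm's law holds by direct computation, and the inertial and Lorentz forces are radial gradients. Theorem \ref{main} shows that solvability at every flux does not depend on this symmetry of the domain or of the data.
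\end{remark}

\begin{remark}
The theorem does not cover general three-dimensional data, a case that includes Leray's unsolved problem for $\bs B=\bs0$. Nor does it cover axisymmetric flows with swirl or with an azimuthal magnetic field. Since the proof is by contradiction, it gives no explicit bound on the solutions.
\end{remark}

\section{Uniqueness for small data}\label{unique}

For small data, Lemma \ref{energy} does give an explicit bound, and uniqueness follows. Results of this type are classical \cite{GMP}; we record the version that applies to our setting. Put
\[
\delta\doteq\|\bs g_*\|_{W^{1/2,2}(\partial\Omega)}+\|\bs B_*\|_{W^{1,2}(\Omega)}+\|\bs f\|_{W^{-1,2}(\Omega)}+\|E_*\|_2 .
\]

\begin{theorem}
There is $\delta_*>0$, depending only on $\Omega$, $\nu$ and $\eta$, such that the weak solution of Theorem \ref{main} is unique in the class of Definition \ref{weak} whenever $\delta<\delta_*$.
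\end{theorem}

\begin{proof}
Let $\delta\le1$, and let $J$ be the norm of a solution of \eqref{mom}-\eqref{ohm} with $\lambda=1$. Then $\|\mathcal F\|_{W^{-1,2}(\Omega)}\le C\delta$ and $\|R\|_2\le C\delta(1+J)$. Identity \eqref{identity} with $\rho=1$ yields $J^2\le C\delta(J^2+J+\delta)$, so $J\le C\delta$ when $\delta$ is small. The operator $\mathcal T$ is the sum of a constant, a linear map of norm at most $C\delta$, and a bounded quadratic map. Hence two fixed points $z_1,z_2$ satisfy $J(z_1-z_2)\le C\delta\,J(z_1-z_2)$, and they coincide when $C\delta<1$.
\end{proof}

\end{document}
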